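\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amssymb}

\newtheorem{thrm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newtheoremstyle{citing}{3pt}{3pt}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{citing}
\newtheorem*{varthrm}{}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\newcommand{\CX}{\mathbb{C}}
\newcommand{\RE}{\mathbb{R}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\we}{\wedge}
\newcommand{\Mloc}{M_{\mathrm{loc}}}
\newcommand{\Wloc}{W_{\mathrm{loc}}}
\let\phi=\varphi
\newcommand{\tphi}{\tilde\phi}

\begin{document}

\title{Coassociative K3 fibrations with stable nodes}
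\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kovalev stated that the K3 fibration of a twisted connected sum over $S^3$ can be
moved, by a $C^1$ diffeomorphism close to the identity, to a fibration calibrated
for the holonomy-$G_2$ metric. We give a short proof under one hypothesis absent
from his statement: the conic attached to each node has first eigenvalue greater
than~3. The hypothesis is equivalent to a spectral assertion on which the original
argument rests. We show that it fails for some quadric cones, and that a nodal fibre
with eigenvalue less than~3 is obstructed under small exact perturbations of the
$G_2$-structure. The proof uses a conformally invariant $L^2$ estimate in place of
index theory and gluing analysis.
\end{abstract}

\maketitle

\section*{Introduction}

A compact complex surface in a Calabi--Yau threefold $W$ has least volume in its
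homology class. Placed in $W\times S^1$, it is a coassociative submanifold in the
sense of Harvey and Lawson~\cite{HL}, so a holomorphic K3 fibration of $W$ yields a
coassociative fibration of $W\times S^1$. By McLean's theory~\cite{mclean}, each
smooth fibre persists when the $G_2$-structure is perturbed among closed forms.
That theory gives no control near a singular fibre, where the curvature of the
smooth fibres is unbounded.

Kovalev~\cite{K2} joined two such fibrations to map his twisted connected
sum~\cite{K1} onto $S^3$. His main theorem asserts that a $C^1$ diffeomorphism near
the identity makes all the fibres calibrated for the metric with holonomy $G_2$.
He first moves the nodal fibres, by an index computation whose spectral input is
quoted from Lotay~\cite{lotay}. He then treats the nearby smooth fibres as connected
sums, using a uniform estimate from gluing theory. Englebert~\cite{E1,E2,E3} later
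developed a deformation and desingularization theory for conically singular Cayley
submanifolds. He proved that fibrations persist under hypotheses which include
conditions on the critical rates of the cones, and applied this to twisted
connected sums.

We give a short proof of all the conclusions of Kovalev's theorem under one extra
hypothesis. \emph{This falls short of the theorem as he states it}, for the following
reason. The tangent cone at a node is a quadric cone in a Hermitian space, and such
cones have metric moduli. Call the node \emph{stable} if the corresponding conic in
$\CP^2$ has first eigenvalue greater than~3. We assume that all nodes are stable,
and prove three facts about this assumption in~\S\ref{stability}.
\begin{itemize}
\item It is equivalent to the completeness of the list of homogeneous solutions used
in \cite[\S5]{K2}. So we cover every case in which that argument can apply.
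\item It holds on an explicit neighbourhood of the most symmetric cone and fails for
cones close to a pair of planes. So the deformation invariance of the stability index,
invoked in~\cite{lotay}, cannot extend to all quadric cones.
\item If the eigenvalue is less than~3, the perturbation result for nodal fibres in
\cite[\S6]{K2} is false. No argument using only that the perturbation is small and
exact can then give the theorem with the $C^1$ bound claimed there.
\end{itemize}
I do not know whether the torsion-free perturbation happens to avoid this obstruction.
Nor do I verify stability for a particular matched pair of threefolds, whose
Ricci-flat metrics are not explicit. With no hypothesis on the nodes, we obtain a
calibrated fibration outside an exponentially thin neighbourhood of the singular
fibres (Proposition~\ref{thin}).

The proof rests on two observations. On any oriented Riemannian 4-manifold, the
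equation $d\psi=d\beta$ has a self-dual solution with
$\|\psi\|_{L^2}\le2\|\beta\|_{L^2}$, however degenerate the metric. This estimate is
too weak to be applied directly. It becomes sufficient once the fibration has been
corrected along each nodal fibre \emph{to first order in the transverse directions}.
We therefore need no index computation, no analysis on the smoothing of the cone and
no gluing of parametrices.

Several ingredients are borrowed. From~\cite{K2} we take the plan of moving the nodal
fibres first, the use of affine vector fields at a node, and the reduction to harmonic
and holomorphic functions on the cone. The role of the curl and Laplace spectra of the
link is due to Lotay~\cite{lotay}, following Joyce~\cite{joyce-cone}.
Lemma~\ref{asym} is an elementary case of the theory in~\cite{LM}. Conformally
invariant $L^2$ estimates and higher-order approximate solutions are familiar from
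gauge theory (cf.~\cite{DK}), and the conformal comparison of eigenvalues
in~\S\ref{stability} is in the manner of Hersch~\cite{hersch}.

After fixing the setting in \S\S\ref{synopsis}--\ref{setting}, we reduce the Main
Theorem to Theorems A and~B in~\S\ref{main}. The linear theory occupies
\S\S\ref{linear}--\ref{proof}, and Theorems A and~B are proved in \S\ref{secA}
and~\S\ref{secB}.

\section{Coassociative submanifolds and their deformations}\label{synopsis}

The facts in this section are standard \cite{HL,joyce-book,mclean}. A $G_2$-structure
is a 3-form $\phi$ modelled at each point on
$$
\phi_0=\omega_0\we d\theta+\im\Omega_0\qquad\text{on }\CX^3\oplus\RE,
$$
where $\omega_0$ and $\Omega_0$ are the flat K\"ahler and holomorphic volume forms.
It determines a metric $g(\phi)$. The $GL(7,\RE)$-orbit of $\phi_0$ is open, so every
constant 3-form equals $\Lie_L\phi_0$ for some linear vector field~$L$. The stabilizer
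$G_2\subset SO(7)$ is transitive on $S^6$, so every real linear function on $\CX^3$
equals $d\theta(L)|_{\CX^3}$ for some linear $L$ with $\Lie_L\phi_0=0$.

A 4-dimensional submanifold $X$ is \emph{coassociative} if $\phi|_X=0$. This holds
exactly when $*_\phi\phi$ restricts to a volume form of the induced metric. If $\phi$
is torsion-free, then $X$ is calibrated and hence minimal. For coassociative $X$, the
map $v\mapsto(v\lrcorner\phi)|_X$ kills tangent vectors and identifies the normal
bundle $N$ with $\Lambda^+T^*X$. If $d\phi=0$, Cartan's formula shows that the
derivative at $v=0$ of $v\mapsto(\exp v)^*\phi$ is
$$
Dv=d(v\lrcorner\phi|_X),
$$
whichever metric defines the exponential map. When $\phi=\omega\we d\theta+\im\Omega$
on $W\times S^1$ and $X$ is a complex surface in $W$, we have
\begin{equation}\label{split}
v\lrcorner\phi|_X=d\theta(v)\,\omega+\im(v\lrcorner\Omega)|_X .
\end{equation}

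On sections of $N$ the operator $D$ has injective symbol, so it satisfies interior
elliptic estimates. A $C^2$ solution of a smooth first-order system whose
linearization has injective symbol is smooth. It is jointly smooth in any parameters
on which it depends smoothly in~$C^2$. We also use the contraction principle in the
following form.

\begin{lemma}\label{IFT}
Let $\FF_s(y)$ be smooth in $(s,y)$, where $y$ ranges over the ball $\|y\|<\delta$ in
a Banach space and $\FF_s$ takes values in the same space. Suppose that
$\|d\FF_s-1\|\le\frac12$ and $\|\FF_s(0)\|<\delta/2$. Then $\FF_s$ has a unique zero
$y(s)$. It is smooth in $s$, with $\|y\|\le2\|\FF_s(0)\|$ and
$\|\p_sy\|\le2\|(\p_s\FF_s)(y)\|$.
\end{lemma}

\section{The approximating fibration and its nodes}\label{setting}

We recall the setting of \cite[\S2]{K2}. For $j=1,2$, blow up a Fano threefold $V_j$
along the smooth base curve of a Lefschetz pencil of anticanonical K3 surfaces, and
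remove a smooth member. The result $W_j$ has an asymptotically cylindrical
Calabi--Yau structure $(\omega,\Omega)$ and a proper holomorphic map
$\tau_j:W_j\to\CX$. Each singular fibre contains exactly one critical point, which is
non-degenerate and is called a \emph{node}.

On the end of $W_j\times S^1$, the form $\phi_{CY}=\omega\we d\theta+\im\Omega$ equals
$\phi_\infty+d\sigma$. Here $\phi_\infty$ is the product structure on
$\RE\times T^2\times\mathrm{K3}$ and $\sigma$ decays exponentially with all
derivatives. Replace $\phi_{CY}$ by
$$
\phi_{CY}-d(b\sigma)=(1-b)\phi_{CY}+b\,\phi_\infty-db\we\sigma ,
$$
where $b$ is a cut-off function of the cylindrical coordinate which rises from 0 to 1
near the value~$T$. Since $b$ is constant on the fibres, all three terms vanish on
them. Given a hyper-K\"ahler rotation between the two asymptotic K3 surfaces, the
truncated pieces are glued with the two circles interchanged. This gives a compact
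manifold $M$, a closed $G_2$-structure $\phi_T$, and a map $\tau_T:M\to S^3$ with
$\phi_T$-coassociative fibres. The discriminant of $\tau_T$ is a link. It consists of
the circles $\{\text{critical value}\}\times S^1$ in the two solid tori of a Heegaard
splitting of~$S^3$.

By \cite[\S5]{K1}, there is $\lambda>0$ such that for large $T$ there is a torsion-free
structure $\phi_T+d\eta_T$ with holonomy $G_2$ and
$\|\eta_T\|_{L^p_k}\le K_{p,k}e^{-\lambda T}$ for all $p,k$. The metrics $g(\phi_T)$
have uniformly bounded geometry. Writing $\phi=\phi_T$, $\tphi=\phi_T+d\eta_T$ and
$\eps=e^{-\lambda T}$, we thus have
\begin{equation}\label{small}
d\tphi=0,\qquad \|\tphi-\phi\|_{C^m}\le C_m\eps\quad\text{for all }m.
\end{equation}
Nothing else about $\tphi$ is used in constructing the fibration. Constants $C$ are
independent of $T$ and of the fibre under consideration.

Let $x_0\in W=W_j$ be a node. After an affine change of the base coordinate
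$\zeta=\zeta_1+i\zeta_2$, there are holomorphic coordinates $z$ centred at $x_0$, with
$|z|<4$, in which $\tau_j$ is $q(z)=z_1^2+z_2^2+z_3^2$. For a small fixed $\rho$, put
$$
\Wloc=\{|\tau_j|<\rho\},\quad \Mloc=\Wloc\times S^1,\quad
X_\zeta=\tau_j^{-1}(\zeta),\quad X_0'=X_0\smallsetminus\{x_0\}.
$$
The manifold $X_0'$ is diffeomorphic to a K3 surface minus a 2-sphere, the vanishing
cycle. Hence $H^3(X_0',\RE)=0$, as for the smooth fibres.

Let $r$ equal $|z|$ where $|z|\le2$, and extend it smoothly to $W$ with values at
least 2 elsewhere. Put $t=|\zeta|^{1/2}$, so that $t\le r$ on $\Wloc$. Fix a cut-off
function $\chi$ supported in $|z|<2$ and equal to 1 on $|z|\le1$. On fibres outside
all the sets $\Mloc$, put $r=t=1$. Neighbourhoods of these fibres, with the forms
$\phi_T$ and with cylindrical base coordinates on the neck, range over a
$C^\infty$-precompact family independent of~$T$.

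Let $h$ be the Hermitian form of $\omega$ at $x_0$, and put
$$
Q=\{q=0\}\smallsetminus\{0\},\qquad \varrho=|z|_h,\qquad
Y=Q\cap\{\varrho=1\}\cong\RP^3 .
$$
Give the conic $\Sigma=Y/S^1$ the quotient of the metric induced by~$h$. Let
$\Lambda(x_0)$ be the least positive eigenvalue of its Laplacian. We call $x_0$
\emph{stable} if $\Lambda(x_0)>3$. This condition does not involve~$T$.

\section{The perturbation theorem for K3 fibrations}\label{main}

\begin{varthrm}[Main Theorem]
Let $M$, $\phi_T+d\eta_T$ and $\tau_T$ be as in~\S\ref{setting}, and suppose that all
nodes of $\tau_1$ and $\tau_2$ are stable. For every sufficiently large $T$ there is a
diffeomorphism $h_T$ of $M$, with
$$
\sup_{x\in M}\dist_{g(\phi_T)}(h_T(x),x)\le Ce^{-\lambda T},
$$
such that the fibres of $\tau_T\circ h_T$ are coassociative and calibrated for
$\phi_T+d\eta_T$. The map $h_T^{-1}$ is $C^1$ on $M$ and $C^\infty$ off the singular
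fibres of~$\tau_T$.

The smooth fibres of $\tau_T\circ h_T$ are minimal and diffeomorphic to a K3 surface.
Each singular fibre is the image under $h_T^{-1}$ of a K3 orbifold with one ordinary
double point. The discriminant is the same link as that of~$\tau_T$.
\end{varthrm}

Modify $g(\phi)$ near the circles of nodes, keeping it $\theta$-invariant there, so
that it is Euclidean in the coordinates $(z,\theta)$ for $|z|<3$. This auxiliary
metric defines $\exp$, $\nabla$ and our norms. Normal bundles and self-duality always
refer to $g(\phi)$. For a vector field $v$ along the smooth part $X$ of a fibre, put
$$
F(v)=(\exp v)^*\tphi\in\Omega^3(X).
$$
This form is closed. For a vector field $v$ on $\Mloc$, let $\Phi(v)$ be the
restriction of $(\exp v)^*\tphi-\phi$ to the slices $\Wloc\times\{\theta\}$. It
restricts to $F(v)$ on each fibre.

For a tensor on $\Mloc$ minus the circle of nodes, or on $X_0'\times S^1$, we write
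$u=O(\eps r^\mu)$ if
$$
|\nabla^j\p_\theta^i u|\le C_i\,\eps\, r^{\mu-j}\qquad(i\ge0,\ j\le m),
$$
where $\nabla$ differentiates along $W$ or $X_0'$ respectively. We use $O(r^\mu)$
similarly. The integer $m$ can be chosen at will in Theorem~A. The rest of the proof
uses up only a fixed number of derivatives, so we do not record~$m$. Let
$\mathcal A$ be the space of affine maps $\CX^3\to\CX^3\oplus\RE$, regarded as vector
fields along a slice.

\begin{varthrm}[Theorem A]
Let $x_0$ be stable. There is $\alpha\in(0,\frac14]$ such that, for small $\eps$,
there is a vector field
$$
v_0=\chi A_\theta+O(\eps r^{1+2\alpha})
$$
on $\Mloc$, smooth off the circle of nodes, with the following properties. The map
$\theta\mapsto A_\theta\in\mathcal A$ and all its derivatives are $O(\eps)$. We have
$\Phi(v_0)=O(\eps r^{2\alpha})$, and $F(v_0)=0$ on every $X_0'\times\{\theta\}$.
\end{varthrm}

\begin{varthrm}[Theorem B]
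Suppose that fields $v_0$ as in Theorem~A are given for all the nodes, stable or not.
For small $\eps$ there is a $C^1$ vector field $v$ on $M$ with
$\|v\|_{C^1}\le C\eps$ and $F(v)=0$ on every fibre. It is smooth off the singular
fibres and equals $v_0$ on them.
\end{varthrm}

These results imply the Main Theorem. For small $\eps$, the map $\exp v$ is a local
$C^1$ diffeomorphism homotopic to the identity. It is therefore a covering of degree
one. Put $h_T=(\exp v)^{-1}$. The fibres of $\tau_T\circ h_T$ are the images under
$\exp v$ of those of $\tau_T$. The torsion-free form $\tphi$ vanishes on them, so they
are calibrated. The remaining assertions follow because the two fibrations differ
by~$h_T$.

\section{Linear analysis on the fibres}\label{linear}

Let $X$ be the smooth part of any fibre. The function $q$ is homogeneous and has no
critical point on the unit sphere. So for a small fixed $c$, the ball of radius
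$c\,r(x)$ about $x\in X$, dilated by $1/r(x)$, has geometry bounded independently of
$x$, $X$ and~$T$. We call these the \emph{rescaled balls}. Define $L^2_{k,\mu}$ by the
norm
$$
\|u\|_{k,\mu}^2=\sum_{j\le k}\int_X|r^{j-\mu}\nabla^ju|^2\,r^{-4},
$$
so that $L^2_{0,-2}=L^2$. Let $Z_{k,\mu}$ be the subspace of closed 3-forms. We take
$k\ge5$. The Sobolev and elliptic estimates on rescaled balls give
\begin{align}
|\nabla^ju|&\le Cr^{\mu-j}\|u\|_{k,\mu}\qquad(j\le k-3),\label{sob}\\
\|w\|_{k+1,\mu}&\le C\bigl(\|Dw\|_{k,\mu-1}+\|w\|_{0,\mu}\bigr)
\qquad(w\in\Gamma(N)).\label{ell}
\end{align}
On $X_0'$, a tensor which is $O(r^\nu)$ lies in $L^2_{k,\mu}$ for every $\mu<\nu$.

\begin{lemma}\label{nonlin}
Suppose that $|u|+\sum_{j\le k}r^j|\nabla^{j+1}u|\le\delta$ and
$\|w\|_{k+1,1}\le\delta$, with $\delta$ small. Then, for each $\mu$,
$$
\|(dF)_{u+w}\dot w-D\dot w\|_{k,\mu-1}\le C(\eps+\delta)\|\dot w\|_{k+1,\mu}.
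$$
If $\mu\ge1$ or $X$ is compact, then $w\mapsto F(u+w)-F(u)$ is smooth from a ball in
$L^2_{k+1,\mu}$ to $L^2_{k,\mu-1}$, jointly with parameters on which $u$ and $\tphi$
depend smoothly.
\end{lemma}

\begin{proof}
Near a node, $F(v)$ at $x$ is the pull-back of $\tphi(x+v(x))$ by $1+\nabla v$. So on
every rescaled ball, $F(u+w)$ is a smooth function of $u$, $\nabla u$, $w/r$ and
$\nabla w$, with uniform bounds. Its derivative in $w$ is $D$ when $u=w=0$ and
$\tphi=\phi$. On a 4-ball, $L^2_k$ is an algebra and is preserved by composition with
smooth functions. This proves both claims on each rescaled ball. Now sum over a
covering of bounded multiplicity.
\end{proof}

The next result is the only global estimate that we need. It applies to smooth and
nodal fibres alike.

\begin{prop}\label{L2}
The operator $D:L^2_{k+1,-2}(N)\to Z_{k,-3}$ has a right inverse whose norm is bounded
independently of the fibre and of~$T$.
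\end{prop}

\begin{proof}
Let $\gamma\in Z_{k,-3}$. It is exact because $H^3(X,\RE)=0$. We first find a primitive
$\beta$ with $\|\beta\|_{L^2}\le C\|r\gamma\|_{L^2}$.

On a compact manifold with or without boundary, an exact $L^2$ form has a primitive
whose $L^2$ norm is bounded by a constant times that of the form. The constant is
uniform in precompact families. This settles the fibres outside the sets $\Mloc$. For
$X\subset\Mloc$, choose $J$ with $2t\le2^{-J}<4t$, taking $J=\infty$ if $t=0$. Cover
$X$ by
$$
U_0=\{r>\tfrac12\},\qquad U_j=\{2^{-j-1}<r<2^{1-j}\}\ \ (0<j<J),\qquad
U_J=\{r<2^{1-J}\},
$$
omitting the last set if $J=\infty$. After dilation by $2^j$, the sets $U_j$ and
$U_{j-1}\cap U_j$ range over precompact families. So $\gamma=d\beta_j$ on $U_j$, with
$\|\beta_j\|_{L^2}\le C\|r\gamma\|_{L^2(U_j)}$.

Each overlap is the product of an interval and $\RP^3$, and $H^2(\RP^3,\RE)=0$. Hence
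$\beta_j-\beta_{j-1}=da_j$ there, with
$\|a_j\|_{L^2}\le C2^{-j}\|\beta_j-\beta_{j-1}\|_{L^2}$. Let $\chi_j$ rise from 0 to 1
across the overlap as $r$ decreases, with $|d\chi_j|\le C2^j$. The forms
$\beta_{j-1}+d(\chi_ja_j)$ on the overlaps join the $\beta_j$ into the required
primitive.

Now let $e$ be the orthogonal projection of $*\beta$ onto the $L^2$ closure of
$d\Omega^1_c(X)$. Then $de=0$. Also $d*(*\beta-e)=0$, that is, $d*e=\gamma$. So
$\psi=e+*e$ is self-dual, $d\psi=\gamma$, and $\|\psi\|_{L^2}\le2\|\beta\|_{L^2}$. The
self-dual solution of least $L^2$ norm depends linearly on $\gamma$, and \eqref{ell}
bounds its derivatives.
\end{proof}

Let $e_1,e_2,e_3$ be the normal lifts of the coordinate vector fields on the base. In
$\Mloc$ we use the coordinates $\zeta_1,\zeta_2,\theta$, so that $e_1,e_2=O(r^{-1})$
and $e_3=\p_\theta$. The flow of $e_i$ takes fibres to fibres, so $De_i=0$. Define
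$G(w)\in\RE^3$ by
$$
G_i(w)=\int_X(w\lrcorner\phi)\we(e_i\lrcorner\phi).
$$

\begin{cor}\label{iso}
On a smooth fibre, $(D,G):L^2_{k+1,-2}(N)\to Z_{k,-3}\oplus\RE^3$ is an isomorphism.
Its inverse is uniformly bounded.
\end{cor}

\begin{proof}
Since $b^+(X)=3$, the $e_i$ span the kernel of $D$. Their norms in $L^2_{k+1,-2}$ are
uniformly bounded. The Gram matrix $G_i(e_j)$ is uniformly positive, as one sees by
integrating over $\{r\ge1\}$ alone. Now apply Proposition~\ref{L2}.
\end{proof}

On a nodal fibre we need solutions with better behaviour at the node. Let
$\mathcal Z_\beta$ be the space of pairs $(c,\gamma)$, where $c$ is a constant real
3-form on $\CX^3$ and $\gamma$ is a closed 3-form on $X_0'$, for which the norm
$|c|+\|\gamma-\chi c|_{X_0'}\|_{k,\beta}$ is finite.

\begin{thrm}\label{nodal}
(a) For any node and any $\beta\in(0,\frac12]$, the operator
$D:L^2_{k+1,\beta-1}(N)\to Z_{k,\beta-2}$ on $X_0'$ has a bounded right inverse.

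(b) For a stable node and small $\beta>0$, the map
$$
\mathcal A\oplus L^2_{k+1,1+\beta}(N)\to\mathcal Z_\beta,\qquad
(A,w)\mapsto\bigl((\Lie_A\phi)(x_0)|_{\CX^3},\ D(\chi A+w)\bigr)
$$
has a bounded right inverse.
\end{thrm}

\section{Proof of Theorem~\ref{nodal}}\label{proof}

Let $\phi_0,\omega_0,\Omega_0$ now denote the values of $\phi,\omega,\Omega$ at the
node, extended with constant coefficients in $(z,\theta)$. On the cone $Q$, put
$D_0v=d(v\lrcorner\phi_0|_Q)$. Throughout this section, vector fields along $Q$ or
$X_0'$ are taken modulo tangent vectors, which both $D$ and $D_0$ annihilate. Call
$\mu$ a \emph{rate} if $D_0v=0$ has a non-zero solution that is homogeneous of
degree~$\mu$.

\begin{lemma}\label{cone}
(i) The only rates in $(-2,0]$ are $-1$ and $0$. The solutions of degree $-1$ are
spanned by $e_1,e_2$, and those of degree $0$ are the constant vectors.

(ii) If the node is stable, the only rate in $(0,1]$ is $1$. Each solution of degree
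$1$ is the restriction of a linear vector field $L$ with
$(\Lie_L\phi_0)|_{\CX^3}=0$.
\end{lemma}

\begin{proof}
Let $v$ be a solution of degree $\mu$. It is determined by the real function
$f=d\theta(v)$, of degree $\mu$, and the complex function $g=dq(v)$, of degree $\mu+1$.
Write $\Omega_0=dq\we\sigma_0$, where $\sigma_0$ restricts to a nowhere vanishing
holomorphic 2-form on $Q$. By~\eqref{split},
$v\lrcorner\phi_0|_Q=f\omega_0+\im(g\sigma_0)$. So $D_0v=0$ reads
$$
2i\,\p f\we\omega_0+\bar\p g\we\sigma_0=0 .
$$
Applying $\bar\p$ shows that $f$ is harmonic. Thus $f|_Y$ is an eigenfunction of the
Laplacian with eigenvalue $\mu(\mu+2)$. Hence $f=0$ if $-2<\mu<0$, and $f$ is constant
if $\mu=0$.

Let $0<\mu\le1$, and let $f_n$ be the component of $f$ of weight $n$ for the circle
action $z\mapsto e^{i\vartheta}z$. Stability gives $f_0=0$, since $0<\mu(\mu+2)\le3$.
On $B=Q\cap\{\varrho<1\}$, apply Green's formula to $f_n$ and Stokes' formula to
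$i\,df_n\we d\bar f_n\we\omega_0$. This gives
$$
\int_B\bigl(|\p f_n|^2+|\bar\p f_n|^2\bigr)=\mu\int_Y|f_n|^2,\qquad
\int_B\bigl(|\p f_n|^2-|\bar\p f_n|^2\bigr)=n\int_Y|f_n|^2 .
$$
So $f_n\ne0$ forces $|n|=\mu=1$, and then $f_n$ is holomorphic or antiholomorphic. The
cone $Q$ is $(\CX^2\smallsetminus0)/\pm1$, with the $z_i$ spanning the quadratic forms
on $\CX^2$. By Hartogs' theorem, a homogeneous holomorphic function on $Q$ is
therefore a polynomial in~$z$. Hence $f$ is linear.

In every case we can now arrange that $f=0$, by subtracting a multiple of $\p_\theta$
or a linear field preserving $\phi_0$ (see~\S\ref{synopsis}). Then $g$ is holomorphic,
so it is a polynomial of degree $\mu+1\in\{0,1,2\}$. Constants correspond to $e_1$ and
$e_2$. A linear $g=2z\cdot a$ corresponds to the constant vector $a\in\CX^3$. A
quadratic $g=2z\cdot Lz$ corresponds to a complex linear field $L$, which we may take
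trace-free because $z\cdot z=0$ on $Q$. Such an $L$ preserves
$\phi_0|_{\CX^3}=\im\Omega_0$.
\end{proof}

\begin{lemma}\label{asym}
The rates form a discrete set, and each has finite multiplicity. Suppose that
$\mu<\nu\le\mu+1$ and that $\nu$ is not a rate. Let $w\in L^2_{k+1,\mu}(N)$ on $X_0'$
satisfy $Dw\in L^2_{k,\nu-1}$. Then
$$
w=\chi\sum_{\mu<\kappa<\nu}v_\kappa+w',\qquad w'\in L^2_{k+1,\nu}(N),
$$
where $v_\kappa$ is a homogeneous solution of degree $\kappa$ on~$Q$. All terms depend
linearly and boundedly on $(w,Dw)$.
\end{lemma}

\begin{proof}
Since $\phi-\phi_0=O(r)$, the operator $D-D_0$ maps $L^2_{k+1,\mu}$ to $L^2_{k,\mu}$
near the node. So $\psi=w\lrcorner\phi_0|_Q$ satisfies $\psi\in L^2_{0,\mu}$ and
$d\psi\in L^2_{0,\nu-1}$ there.

A neighbourhood of the vertex in $Q$ is conformal to the half-cylinder $\{s<0\}\times Y$,
where $s=\log\varrho+\mathrm{const}$. Write $\psi=ds\we\xi+*\xi$, where $\xi(s)$ is a
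1-form on $Y$ and $*$ is the Hodge star of~$Y$. Then
$$
d\psi=ds\we*(\p_s\xi-*d_Y\xi)+d_Y{*}\xi .
$$
Put $a=\nu+2$ and $b=\mu+2$. Our information is that $e^{-bs}\psi$ and $e^{-as}d\psi$
are square-integrable on the half-cylinder. On each slice the exact part of $\xi$ is
bounded in $L^2$ by $d_Y{*}\xi$, so it lies in $e^{as}L^2$.

On coclosed 1-forms, $*d_Y$ is self-adjoint with discrete spectrum. Let $\xi_\ell$ be
orthonormal eigenforms, with eigenvalues $\ell$ repeated according to multiplicity.
The homogeneous solutions are spanned by the $e^{\ell s}\xi_\ell$, so the rates are
the numbers $\ell-2$. The coefficient $x_\ell(s)$ of $\xi_\ell$ in $\xi$ satisfies
$x_\ell'-\ell x_\ell=y_\ell$, with $\sum\|e^{-as}y_\ell\|_{L^2}^2<\infty$.

Extend $y_\ell$ by zero to $s>0$. The Fourier transform gives a solution $\tilde x_\ell$
with $\|e^{-as}\tilde x_\ell\|_{L^2}\le|\ell-a|^{-1}\|e^{-as}y_\ell\|_{L^2}$. Then
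$x_\ell-\tilde x_\ell=c_\ell e^{\ell s}$, and the sum of these terms lies in
$e^{bs}L^2$. So $c_\ell=0$ for $\ell\le b$, and $\sum_{\ell>b}c_\ell^2/(\ell-b)$ is
bounded. The terms with $\ell>a$ therefore sum to an element of $e^{as}L^2$. The
finitely many remaining terms are the $v_\kappa$.

We have shown that $w'\in L^2_{0,\nu}$. Finally, $D(\chi v_\kappa)=O(r^\kappa)$ with
$\kappa>\nu-1$, so $Dw'\in L^2_{k,\nu-1}$. Now \eqref{ell} bounds the derivatives
of~$w'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nodal}]
(a) Given $\gamma\in Z_{k,\beta-2}\subset Z_{k,-3}$, Proposition~\ref{L2} provides a
solution $w\in L^2_{k+1,-2}$. Apply Lemma~\ref{asym} with $(\mu,\nu)=(-2,-\frac32)$,
and then with $(-\frac32,\beta-1)$. By Lemma~\ref{cone}(i), $w$ differs from an element
of $L^2_{k+1,\beta-1}$ by a combination of $e_1$ and $e_2$. These fields are globally
defined and annihilated by $D$, so we subtract the combination.

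(b) Choose $\beta\le\frac12$ so that $(1,1+\beta]$ contains no rate. Given
$(c,\gamma)\in\mathcal Z_\beta$, solve $Dw=\gamma$ by~(a). Since
$\gamma\in L^2_{k,\beta-1}$, Lemma~\ref{asym} with $(\mu,\nu)=(\beta-1,\beta)$ gives
$w=\chi a+w'$, where $a$ is constant and $w'\in L^2_{k+1,\beta}$.

By~\S\ref{synopsis} we can choose a linear field $L$, depending linearly on $(a,c)$,
with $(\Lie_{a+L}\phi)(x_0)|_{\CX^3}=c$. Then $D(\chi(a+L))=\chi c+O(r)$. So
$w''=w'-\chi L$ lies in $L^2_{k+1,\beta}$ and $Dw''\in L^2_{k,\beta}$.
Lemma~\ref{asym} with $(\mu,\nu)=(\beta,1+\beta)$ and Lemma~\ref{cone}(ii) give
$w''=\chi L'+w'''$. Here $w'''\in L^2_{k+1,1+\beta}$ and
$(\Lie_{L'}\phi_0)|_{\CX^3}=0$. The pair $(a+L+L',w''')$ is a preimage of $(c,\gamma)$,
and every step was linear and bounded.
\end{proof}

\section{Moving the nodal fibres}\label{secA}

We first explain how to extend vector fields off $X_0'$. The nearest-point projection
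$x$ onto $X_0'$ and the function $\zeta$ give coordinates on a region
$$
U=\{(x,\zeta):|\zeta|<c\,r(x)^2\}\subset\Wloc,
$$
provided that $c$ and then $\rho$ are small. On $\Wloc\smallsetminus U$ we have
$r\le Ct$. Near the node these coordinates intertwine dilation by $s$ with
$(x,\zeta)\mapsto(sx,s^2\zeta)$. So each derivative $\p/\p\zeta_i$ lowers the exponent
in an estimate $O(\eps r^\mu)$ by~2.

Given a vector field $w$ along $X_0'$, transport it parallelly along the normal
geodesics. Multiply the result by a cut-off function of $|\zeta|/r(x)^2$ which equals
1 near 0 and is supported in $[0,c)$. Call this extension $Ew$. If $w=O(\eps r^\mu)$,
then $Ew=O(\eps r^\mu)$.

\begin{proof}[Proof of Theorem A]
Let $\beta=2\alpha$ be as in Theorem~\ref{nodal}(b), and take $k$ large. Identify each
$X_0'\times\{\theta\}$ with $X_0'$ by translation. Only $\tphi$ then depends on
$\theta$. Let $c_\theta(A)$ be the value of $\Phi(\chi A)$ at $(x_0,\theta)$, and put
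$$
\FF_\theta(A,w)=\bigl(c_\theta(A),\ F(\chi A+w)\bigr),\qquad
(A,w)\in\mathcal A\oplus L^2_{k+1,1+\beta}(N).
$$
The form $\Phi(\chi A)-\chi c_\theta(A)$ is smooth on $\Wloc$ and vanishes at $x_0$.
Together with Lemma~\ref{nonlin}, this shows that $\FF$ is a smooth map into
$\mathcal Z_\beta$ near the origin.

By \eqref{small}, $\FF_\theta$ differs by $O(\eps)$, with all derivatives, from the map
defined in the same way using $\phi$ in place of $\tphi$. That map is independent of
$\theta$ and vanishes at the origin. Its derivative there is the operator in
Theorem~\ref{nodal}(b). Compose $\FF_\theta$ with the right inverse of this operator
and apply Lemma~\ref{IFT}. We obtain a zero $(A_\theta,w_\theta)$, smooth in $\theta$
and of norm $O(\eps)$. Differentiating the equation repeatedly shows that its
$\theta$-derivatives also have norm $O(\eps)$. By elliptic regularity $w$ is smooth on
$X_0'\times S^1$, and $w=O(\eps r^{1+2\alpha})$ by~\eqref{sob}.

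Put $v_0=\chi A_\theta+Ew_\theta$. Since $c_\theta(A_\theta)=0$, we have
$\Phi(\chi A_\theta)=O(\eps r)$. Adding $Ew_\theta$ changes $\Phi$ by
$O(\eps r^{2\alpha})$.
\end{proof}

\section{The smooth fibres}\label{secB}

We prove Theorem~B in three steps.

\subsection*{A first-order correction}
For a vector field $v$ on $\Mloc$, use the coordinates on $U$ to regard
$F(v)|_{X_\zeta}$ as a closed 3-form $\gamma_v(\zeta)$ on an open subset of $X_0'$. We
suppress $\theta$. By hypothesis, $\gamma_{v_0}(0)=0$ and
$\Phi(v_0)=O(\eps r^{2\alpha})$. So the closed forms
$\p_{\zeta_i}\gamma_{v_0}(0)$ are $O(\eps r^{2\alpha-2})$. They have norm $O(\eps)$ in
$Z_{k,\alpha-2}$, as do their $\theta$-derivatives.

By Lemma~\ref{nonlin}, the operator
$(dF)_{v_0}:L^2_{k+1,\alpha-1}(N)\to Z_{k,\alpha-2}$ is within $O(\eps)$ of $D$.
Theorem~\ref{nodal}(a) and a Neumann series give solutions of
$$
(dF)_{v_0}w_i=-\p_{\zeta_i}\gamma_{v_0}(0),\qquad
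w_i=O(\eps r^{\alpha-1})\qquad(i=1,2).
$$
They are smooth on $X_0'\times S^1$. Put
$$
v_1=v_0+\zeta_1Ew_1+\zeta_2Ew_2 .
$$
Since $\zeta=O(r^2)$, we have $v_1=\chi A_\theta+O(\eps r^{1+\alpha})$ and
$\Phi(v_1)=O(\eps r^\alpha)$. Hence the second $\zeta$-derivatives of $\gamma_{v_1}$
are $O(\eps r^{\alpha-4})$. By construction, $\gamma_{v_1}$ and its first
$\zeta$-derivatives vanish at $\zeta=0$. Taylor's formula now gives
\begin{equation}\label{taylor}
|\gamma_{v_1}|+t^2|\p_{\zeta_i}\gamma_{v_1}|\le C\eps\,t^4r^{\alpha-4}
\qquad\text{on }U.
\end{equation}
The same bound holds after applying $\p_\theta$ and derivatives $r\nabla$ along the
fibre. Off $U$, the right-hand side of \eqref{taylor} is comparable to
$\eps r^\alpha$. There the corresponding bounds for $F(v_1)$ follow directly from
$\Phi(v_1)=O(\eps r^\alpha)$.

Multiply $v_1$ by a cut-off function of $\zeta$ which equals 1 for $|\zeta|\le\rho/2$
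and has compact support in $|\zeta|<\rho$. Do this for every node and extend by zero.
We obtain a vector field $u$ on $M$ that is smooth off the circles of nodes. It is
$C^1$ everywhere, with $\|u\|_{C^1}\le C\eps$. On fibres where $t$ is bounded below,
$F(u)$ is $O(\eps)$ with its derivatives.

\subsection*{Solving on each smooth fibre}
Take $k=5$, and let $X$ be a smooth fibre. Let $\xi$ be one of the fields $t^2e_1$,
$t^2e_2$, $e_3$, with $t$ frozen at its value on~$X$. The flow of $\xi$ identifies $X$
with nearby fibres $X^s$. Parallel transport in $N$ along the flow lines identifies
their normal bundles.

In $\Mloc$, the field $e_3=\p_\theta$ preserves everything except $u$ and $\tphi$. The
fields $t^2e_i$, $i=1,2$, are $O(r)$ near $X$, so they are bounded with their
derivatives on rescaled balls. On $U$ they differ from $t^2\p_{\zeta_i}$ by fields
tangent to the fibres which are again $O(r)$. The part of $X$ where $r$ is comparable
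to a given $r_0$ has volume at most $Cr_0^4$. Therefore \eqref{taylor} gives, at $s=0$,
\begin{equation}\label{error}
\|F(u)\|_{k,-3}+\|\p_sF(u)\|_{k,-3}
\le C\eps\,t^4\Bigl(\int_t^\infty r^{2\alpha-3}\,dr\Bigr)^{1/2}
\le C\eps\,t^{3+\alpha}.
\end{equation}

Consider the map
$$
\FF_s(w)=\bigl(F(u+w),\,G(w)\bigr)\in Z_{k,-3}\oplus\RE^3,
$$
computed on $X^s$, for $w\in L^2_{k+1,-2}(N)$ with $\|w\|_{k+1,-2}<\delta t^3$. Since
$r\ge t$, such a $w$ satisfies $\|w\|_{k+1,1}<\delta$. By Lemma~\ref{nonlin},
$d\FF_0$ is within $C(\eps+\delta)$ of the isomorphism in Corollary~\ref{iso}. Fix
$\delta$ small. By \eqref{error}, $\|\FF_0(0)\|\le C\eps t^{3+\alpha}$. For small $\eps$
this is a small multiple of $\delta t^3$, \emph{on all smooth fibres at once}. So
Lemma~\ref{IFT} gives a unique zero $w$ on each smooth fibre, with
$\|w\|_{k+1,-2}\le C\eps t^{3+\alpha}$.

The equations $F(u+w)=0$ and $G(w)=0$ do not depend on the weight functions or on the
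base coordinates. By uniqueness, Lemma~\ref{IFT} and elliptic regularity, their
solutions form a smooth vector field $w$ on the complement of the singular fibres.

The coefficients of $F$ on rescaled balls have bounded $s$-derivatives. The fields
$e_i$ and their $s$-derivatives are bounded in $L^2$. Hence
$\|\p_s\FF_s(w)-\p_s\FF_s(0)\|\le C\|w\|_{k+1,-2}$. The last estimate of
Lemma~\ref{IFT} and \eqref{error} now give
\begin{equation}\label{west}
\|w\|_{k+1,-2}+\|\p_sw\|_{k+1,-2}\le C\eps\,t^{3+\alpha}.
\end{equation}

\subsection*{Regularity at the singular fibres}
By \eqref{sob} and \eqref{west},
$$
|w|+r|\nabla^Xw|+|\nabla_\xi w|\le C\eps\,t^{3+\alpha}r^{-2},
$$
where $\nabla^X$ differentiates along the fibre. The fields $t^2e_1$ and $t^2e_2$ have
length comparable to $t^2/r$, and $e_3$ has length comparable to~1. After
normalization they form a uniformly non-degenerate frame of~$N$. Since $t\le r$, the
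full derivative of $w$ on $M$ satisfies
$$
|w|+|\nabla w|\le C\eps\,t^\alpha .
$$
So $w$ and $\nabla w$ tend to zero at the singular fibres. By the mean value theorem,
the extension of $w$ by zero is $C^1$. The field $v=u+w$ has all the properties claimed
in Theorem~B. This completes the proof of the Main Theorem.\qed

\medskip
The second step can also be used on its own.

\begin{prop}\label{thin}
Make no assumption on the nodes. There is $K>0$ such that, for large $T$, there is a
smooth diffeomorphism $h_T$ within distance $Ce^{-\lambda T/3}$ of the identity with
the following property. All fibres of $\tau_T\circ h_T$ are calibrated, except possibly
those over the tubes $|\zeta|<Ke^{-2\lambda T/3}$ about the discriminant.
\end{prop}

\begin{proof}
Take $u=0$. The left-hand side of \eqref{error} is then at most $C\eps$. If $K$ is
large, the second step applies to all fibres with $t^2\ge\frac12K\eps^{2/3}$. It gives
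$|w|\le C\eps r^{-2}$ and $|\nabla w|\le C\eps t^{-3}$. Cut $w$ off by a function of
$\zeta$ over $\frac12K\eps^{2/3}\le|\zeta|\le K\eps^{2/3}$, with gradient at most
$Cr/t^2$ on $M$. The resulting field $v$ has $|v|\le C\eps^{1/3}$ and
$|\nabla v|\le CK^{-3/2}$. For large $K$, put $h_T=(\exp v)^{-1}$.
\end{proof}

\section{Stable and unstable nodes}\label{stability}

A complex symmetric matrix can be diagonalized by a unitary change of basis. So we may
choose the Morse coordinates to make $h=\sum h_i|z_i|^2$, with $h_1\ge h_2\ge h_3>0$.
Up to a common factor, the numbers $1/h_i$ are the singular values of the Hessian of
$\tau_j$ at the node.

\begin{prop}\label{eigen}
We have $\Lambda\ge2(h_2+h_3)/h_1$. In particular, the node is stable if
$h_2+h_3>\frac32h_1$. If $h_1\to\infty$ with $h_2,h_3$ fixed, then $\Lambda\to0$.
\end{prop}

\begin{proof}
The conic has degree 2, so its area is $2\pi$ for every $h$. If all the $h_i$ are equal,
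it is $SO(3)$-invariant and hence round, and $\Lambda=4$.

In general, let $z(s)$ be a local holomorphic parametrization of the conic. The metric
is $|z\we z'|_h^2\,|z|_h^{-4}\,|ds|^2$. Since $z\cdot z=z\cdot z'=0$, the vector product
$z\times z'$ is a multiple of~$z$. So the metric equals the round one multiplied by
$$
h_1h_2h_3\,\frac{\sum p_i/h_i}{\bigl(\sum p_ih_i\bigr)^2},\qquad
p_i=\frac{|z_i|^2}{|z|^2}.
$$
On the conic, $p_i\le\frac12$ and $\sum p_i=1$. The factor is therefore largest at
$p=(0,\frac12,\frac12)$, where it equals $2h_1/(h_2+h_3)$. The Dirichlet integral is
conformally invariant, so the min-max principle gives the lower bound.

As $h_1\to\infty$, the factor tends to zero locally uniformly off the two points where
$z_1=0$. The area concentrates at these points, which are interchanged by the isometry
$z\mapsto\bar z$. Points have zero capacity. So there are functions, odd under this
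isometry and equal to $\pm1$ near the two points, with arbitrarily small Dirichlet
integral. Using them as test functions shows that $\Lambda\to0$.
\end{proof}

Every eigenfunction on $\Sigma$ produces a rate. Write its eigenvalue as $\mu(\mu+2)$
with $\mu>0$, and let $f$ be its harmonic extension of degree $\mu$ to~$Q$. Contracting
$\bar\p\p f\we\omega_0=0$ with the antiholomorphic Euler field gives
$\bar\p(\p f\we\p\varrho^2)=-i(\mu+2)\,\p f\we\omega_0$. Hence
$$
f\omega_0+\frac{2}{\mu+2}\,\im(\p f\we\p\varrho^2)
$$
is closed and self-dual. If $\Lambda\le3$, this is a solution with $0<\mu\le1$ which
does not come from an affine vector field. So the list in Lemma~\ref{cone}, which is the
one used in \cite[\S5]{K2}, is complete exactly when the node is stable.

Extra rates below 1 obstruct the deformation of the nodal fibre.

\begin{prop}\label{obstr}
Suppose that $\Lambda(x_0)<3$. There is a smooth 2-form $\eta$ on $M$, supported in
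$\Mloc$, with the following property. There are no non-zero numbers $s_n\to0$ and $C^1$
vector fields $v_n$ with $\|v_n\|_{C^1}=O(|s_n|)$ such that $\phi+s_n\,d\eta$ vanishes on
$(\exp v_n)(X_0'\times\{0\})$.
\end{prop}

\begin{proof}
Write $\Lambda=\mu(\mu+2)$ with $0<\mu<1$, and let $y$ be a corresponding eigenfunction
on~$\Sigma$. The function $\varrho^{-2-\mu}y$ is harmonic on $Q$. The K\"ahler metric of
$X_0'$ is conical up to $O(r)$, so $\Gamma_0=\chi\varrho^{-2-\mu}y$ satisfies
$\Delta\Gamma_0=O(r^{-3-\mu})$. Since $y$ has mean zero, the flux of $\Gamma_0$ through
$\{\varrho=\delta\}$ is $O(\delta^{1-\mu})$. Hence $\int\Delta\Gamma_0=0$.

On a compact connected 4-manifold with a conical singularity, and for $-2<\nu<0$, the
image of $\Delta:L^2_{k+2,\nu}\to L^2_{k,\nu-2}$ consists of the functions of integral
zero (\cite{LM}, \cite[\S2]{joyce-cone}). Taking $\nu<-1-\mu$, we obtain a harmonic
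function $\Gamma=\Gamma_0+O(r^\nu)$ on $X_0'$. It is unbounded. It is therefore not
pluriharmonic: otherwise, near the node, it would be the real part of a holomorphic
function, which is bounded by Hartogs' theorem. Choose a compactly supported real
$(1,1)$-form $\eta$ on $X_0'$ with $\int dd^c\Gamma\we\eta\ne0$, and extend it to~$M$.

Suppose that $s_n$ and $v_n$ exist. A subsequence of $v_n/s_n$ converges uniformly to a
Lipschitz vector field~$v$. On compact subsets of $X_0'$ we have
$Dv_n+s_n\,d\eta=O(s_n^2)$. So $v\lrcorner\phi+\eta$ is weakly closed on $X_0'$, and its
$(1,1)$-part is annihilated by $dd^c$. By \eqref{split},
$$
dd^c(f\omega+\eta)=0,\qquad f=d\theta(v)-d\theta(v)(x_0),\qquad |f|\le Cr .
$$
Test this equation against $\kappa(r/\delta)\Gamma$, where $\kappa=0$ on $[0,1]$ and
$\kappa=1$ on $[2,\infty)$. Since $\Gamma$ is harmonic, the term involving $f$ is
supported in $\delta\le r\le2\delta$. It is
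$O(\delta\cdot\delta^{-4-\mu}\cdot\delta^4)=O(\delta^{1-\mu})$. Letting $\delta\to0$
gives $\int dd^c\Gamma\we\eta=0$, a contradiction.
\end{proof}

\begin{remarks}
The following comments are expectations, not results of this paper.

(1) For compact K3-fibred Calabi--Yau threefolds with small fibres, Li~\cite{li} showed
that the metric near a node is modelled on an $SO(3)$-invariant metric on $\CX^3$, for
which $h_1=h_2=h_3$. Liang~\cite{liang} uses the same model on the complement of a nodal
fibre. I expect the analogous statement on the complement of a smooth fibre. By
Proposition~\ref{eigen}, it would make the Main Theorem apply to every matched pair of
Fano threefolds once the K3 surfaces are scaled down far enough.

(2) As a pencil approaches one with an $A_2$ singularity, one singular value of the
Hessian tends to zero at two of the nodes. If the Ricci-flat metric varies continuously
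with the pencil, as one expects, those nodes become unstable. For such pencils the
unrestricted statement in~\cite{K2} would need the obstruction in
Proposition~\ref{obstr} to vanish for the torsion-free perturbation, at every point of
the circle of nodes. I know of no reason why it should.
\end{remarks}

\end{document}
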